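\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Zeros and Roots of Unity for Characters: Solvable Groups and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda(\chi)$ be the proportion of elements of a finite group at which an irreducible character $\chi$ is zero or a root of unity. For solvable groups we prove the sharp bound $\lambda(\chi)\geq1-1/p$, where $p$ is the smallest prime dividing $\chi(1)$, and we determine when equality holds. For arbitrary finite groups we prove that $\lambda(\chi)\geq2/5$ whenever $\Q(\chi)$ contains no root of unity of prime order at least $5$. We also construct such characters with $\lambda(\chi)<0.40154$.
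\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and $\chi\in\Irr(G)$, let $z(\chi)$ and $u(\chi)$ be the proportions of elements of $G$ at which $\chi$ is zero and a root of unity, respectively. Put
\[
\lambda(\chi)=z(\chi)+u(\chi),\qquad b(\chi)=1-\lambda(\chi).
\]
Thompson showed that $\lambda(\chi)\geq1/3$ \cite[Problem 3.15]{Isaacs}, and Miller \cite{Miller} conjectured that $1/3$ can be replaced by $1/2$. This was confirmed for groups with a Sylow tower by Moret\'o and Navarro \cite{MoretoNavarro}, and for all solvable groups by Bian and Yang \cite{BianYang}. It is false in general: Navarro and Sambale \cite{NavarroSambale} found a character with $\lambda(\chi)=511/1152=0.4435\ldots$, and asked how small $\lambda(\chi)$ can be.

Our first result sharpens the theorem of Bian and Yang. For $p$-groups the bound is known; see \cite[Theorem B]{MoretoNavarro}.

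\begin{theorem}\label{thm:solvable}
Let $\chi\in\Irr(G)$ be nonlinear, let $\pi$ be the set of primes dividing $\chi(1)$, and let $p=\min\pi$. If $G$ is solvable, or merely $\pi$-solvable, then $z(\chi)\geq(p-1)\,b(\chi)$ and
\[
\lambda(\chi)\geq1-\frac1p.
\]
We have $\lambda(\chi)=1-1/p$ if and only if $\chi$ is induced from a linear character of a normal subgroup $H$ of index $p$, and no value of $\chi$ on $H$ is zero or a root of unity. This occurs for every prime $p$.
\end{theorem}

For solvable groups, the case of equality confirms an expectation stated at the end of \cite{MoretoNavarro}; see Corollary~\ref{cor:half}.

We next drop solvability. Call a number field \emph{admissible} if it contains no root of unity of prime order at least $5$.

\begin{theorem}\label{thm:lower}
Let $G$ be a finite group and let $\chi\in\Irr(G)$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\Q(\chi)$ is admissible.
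\item[(b)] $\Q(\theta)$ is admissible for every irreducible character $\theta$ of every quasisimple group $S$ such that $S/Z(S)$ is a section of $G$.
\end{enumerate}
Then
\[
\lambda(\chi)\geq z(\chi)+\frac{u(\chi)}2\geq\frac25.
\]
\end{theorem}

Condition (a) holds for every real-valued character. Condition (b) holds, for example, if each nonabelian composition factor of $G$ is $\PSL_3(4)$ or some $\PSL_2(q)$. The constant $2/5$ is very nearly best possible.

\begin{theorem}\label{thm:upper}
Let $H$ be a finite group, let $\beta\in\Irr(H)$, and let $\eps>0$. There exist a finite group $G$, a solvable normal subgroup $R$ with $G/R\cong H$, and $\chi\in\Irr(G)$ such that
\[
\lambda(\chi)<z(\beta)+\frac{u(\beta)}2+\eps.
\]
Moreover, there are pairs $(G,\chi)$ satisfying both {\rm(a)} and {\rm(b)} with
\[
\lambda(\chi)<\frac{1619}{4032}+\eps=0.401537\ldots+\eps.
\]
\end{theorem}

So under either (a) or (b), the optimal constant lies between $0.4$ and $0.40154$. We expect the bound $2/5$ to hold with no hypothesis, but we have not proved this. For the unrestricted problem of Navarro and Sambale, the infimum is now confined to the interval $[1/3,\,1619/4032]$.

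Our notation is that of \cite{Isaacs}. We write $\av_C f$ for the average of a function $f$ over a finite set $C$, and $\mu$ and $\varphi$ for the M\"obius and Euler functions. For a cyclotomic integer $\alpha$, let $M(\alpha)$ be the average of the Galois conjugates of $|\alpha|^2$. By the arithmetic--geometric mean inequality and Kronecker's theorem, $M(\alpha)\geq1$ for $\alpha\neq0$, with equality exactly for roots of unity. Hence, for cyclotomic integers $\alpha_j$,
\begin{equation}\label{eq:one}
\textstyle\sum_j|\alpha_j|^2=1\quad\Longrightarrow\quad\text{one $\alpha_j$ is a root of unity and the others are zero.}
\end{equation}

We begin with two lemmas needed for Theorem~\ref{thm:solvable}.

\section{Induction along a chief series}

Bian and Yang write $\chi=\beta^G$ with $\beta$ primitive and study the class function $(\beta\overline\beta)^G$. We use their function, but average it along a chief series. These averages are an analogue of the fixed-point martingale of Jones \cite{Jones}. Our first lemma adapts the known formula for $|\chi|^2$ over a fully ramified section, which underlies \cite[Theorem B]{Wilde}.

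\begin{lemma}\label{lem:algebra}
Let a finite group $T$ act by $*$-automorphisms on a finite-dimensional $C^*$-algebra $B$. Let $L\leq N$ be normal subgroups of $T$ such that $N/L$ is an abelian $q$-group, $L$ acts trivially on $B$, and $N$ fixes only the scalars. Then the character of $N$ on $B$ is $\sum_{\nu\in\Lambda}\nu$ for a subgroup $\Lambda\leq\Irr(N/L)$, and
\[
\tr(t\mid B)\in\{0,1,q,q^2,\ldots\}\qquad\text{for all }t\in T.
\]
\end{lemma}

\begin{proof}
Let $B_\nu$ be the eigenspace for $\nu\in\Irr(N/L)$, and let $\Lambda=\{\nu:B_\nu\neq0\}$. If $0\neq y\in B_\nu$, then $y^*y$ is nonzero and fixed by $N$. It is therefore a nonzero scalar, so $y$ is invertible. It follows that $B_\nu=\C y$, that $\Lambda$ is a group, and that $B_\nu B_{\nu'}=B_{\nu\nu'}$ for $\nu,\nu'\in\Lambda$.

An element $t\in T$ permutes the lines $B_\nu$. The lines that it stabilizes are indexed by a subgroup $\Lambda_t$, and the scalars by which it acts on them form a linear character of $\Lambda_t$. So its trace is $0$ or $|\Lambda_t|$.
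\end{proof}

Now let $G,\chi,\pi,p$ be as in Theorem~\ref{thm:solvable}. Write $\chi=\beta^G$ with $\beta\in\Irr(H)$ primitive. By the Clifford correspondence, $\beta$ restricts homogeneously to each normal subgroup of $H$. Let $V=\bigoplus_{x\in G/H}V_x$ be the induced unitary module. Then $G$ acts by conjugation on the algebra $\A=\bigoplus_x\End(V_x)$, with character $\rho=(\beta\overline\beta)^G$. We have
\[
\chi(g)=\sum_{gx=x}\tr(g\mid V_x),\qquad \rho(g)=\sum_{gx=x}|\tr(g\mid V_x)|^2.
\]
Thus $\chi(g)=0$ if $\rho(g)=0$, and by \eqref{eq:one}, $\chi(g)$ is a root of unity if $\rho(g)=1$.

Fix a chief series $G=N_0>N_1>\cdots>N_r=1$. Let $\A_i$ be the subalgebra of $\A$ fixed by $N_i$, and put
\[
\rho_i(g)=\tr(g\mid\A_i)=\av_{gN_i}\rho.
\]
Then $\rho_0=1$ and $\rho_r=\rho$. Since $\rho\geq0$,
\begin{equation}\label{eq:zero}
\rho_i(g)=0\quad\Longrightarrow\quad\chi(g)=0.
\end{equation}

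\begin{lemma}\label{lem:step}
If $i<r$ and $\rho_i(g)=1$, then $\rho_{i+1}(g)$ is $0$, $1$, or at least $p$.
\end{lemma}

\begin{proof}
Write $\beta_{H\cap N_i}=e_i\vartheta_i$ with $\vartheta_i$ irreducible. We have $\A_i=\bigoplus_O A_O$, where $O$ runs over the $N_i$-orbits on $G/H$ and $A_O\cong\End_{N_i\cap G_x}(V_x)$ for $x\in O$. Each $A_O$ is a full matrix algebra of degree $e_i$. Hence
\begin{equation}\label{eq:dim}
\dim\A_i=|G:HN_i|\,e_i^2,
\end{equation}
which is a $\pi$-number.

Let $f_O$ be the identity of $A_O$, and let $B_O$ be the centralizer of $A_O$ in $f_O\A_{i+1}$. As $A_O$ is a full matrix algebra, $f_O\A_{i+1}=A_O\otimes B_O$. Therefore
\begin{equation}\label{eq:step}
\rho_i(g)=\sum_{gO=O}\tr(g\mid A_O),\qquad
\rho_{i+1}(g)=\sum_{gO=O}\tr(g\mid A_O)\tr(g\mid B_O).
\end{equation}
If $gO=O$, then $g$ acts on $A_O$ as conjugation by a matrix $U$ of finite order, so $\tr(g\mid A_O)=|\tr U|^2$. If $\rho_i(g)=1$, then \eqref{eq:one} and \eqref{eq:step} give $\rho_{i+1}(g)=\tr(g\mid B_O)$ for a single orbit $O$.

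Since $G$ permutes the orbits transitively,
\[
\dim B_O=\frac{\dim\A_{i+1}}{\dim\A_i}=|HN_i:HN_{i+1}|\left(\frac{\vartheta_i(1)}{\vartheta_{i+1}(1)}\right)^2.
\]
Every prime dividing this $\pi$-number divides $|N_i:N_{i+1}|$, by \cite[Corollary 11.29]{Isaacs}. So if $N_i/N_{i+1}$ is a $\pi'$-group, then $B_O=\C f_O$ and the trace is $1$. Otherwise $N_i/N_{i+1}$ is an abelian $q$-group with $q\in\pi$. The fixed points of $N_i$ on $B_O$ form $Z(A_O)=\C f_O$, so Lemma~\ref{lem:algebra} applies to the stabilizer of $O$. As $q\geq p$, the result follows.
\end{proof}

\section{Solvable groups}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Let $\rho^*(g)$ be the first term of $\rho_0(g),\ldots,\rho_r(g)$ that differs from $1$, and put $\rho^*(g)=1$ if there is none. If $I_i$ is the indicator function of the set where $\rho_0=\cdots=\rho_i=1$, then
\[
\rho^*=1+\sum_{i=0}^{r-1}I_i\,(\rho_{i+1}-\rho_i).
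\]
On each coset of $N_i$, the function $I_i$ is constant and $\rho_{i+1}-\rho_i$ has average zero. Hence $\av_G\rho^*=1$.

By Lemma~\ref{lem:step}, every value of $\rho^*$ is $0$, $1$, or at least $p$. Let $s_0,s_1,s_+$ be the corresponding proportions. Then
\[
s_1+ps_+\leq\av_G\rho^*=s_0+s_1+s_+,
\]
so $s_0\geq(p-1)s_+$ and $s_+\leq1/p$. If $\rho^*(g)=0$, then $\chi(g)=0$ by \eqref{eq:zero}. If $\rho^*(g)=1$, then $\rho(g)=1$ and $\chi(g)$ is a root of unity. Thus $z(\chi)\geq s_0$ and $b(\chi)\leq s_+$, and both inequalities follow.

Suppose now that $b(\chi)=1/p$. Then $\rho^*$ takes only the values $0$ and $p$, and
\begin{equation}\label{eq:bad}
\rho^*(g)=p\quad\Longrightarrow\quad\chi(g)\text{ is neither zero nor a root of unity.}
\end{equation}
In particular $\rho^*(1)=p$, so the first $\A_i$ of dimension greater than $1$ has dimension $p$. Let $k$ be maximal with $\dim\A_k=p$. For $g\in N_k$ we have $\rho_i(g)=\rho_i(1)$ for all $i\leq k$, so $\rho^*(g)=p$. By \eqref{eq:dim}, $e_k=1$ and $N_k$ has exactly $p$ orbits on $G/H$.

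We claim that $k=r$. If not, use the notation of the proof of Lemma~\ref{lem:step} with $i=k$. Then $\dim B_O>1$, so $N_k/N_{k+1}$ is an abelian $q$-group with $q\geq p$. By \eqref{eq:step} and Lemma~\ref{lem:algebra},
\[
\rho_{k+1}(g)=\sum_O\sum_{\nu\in\Lambda_O}\nu(g)\qquad(g\in N_k),
\]
where each $\Lambda_O$ is a nontrivial subgroup of $\Irr(N_k/N_{k+1})$. This function vanishes outside a union of $p$ subgroups of $N_k$, each of index at least $p$. These subgroups share the identity, so they do not cover $N_k$. By \eqref{eq:zero}, $\chi$ has a zero in $N_k$, contrary to \eqref{eq:bad}.

So $k=r$. Hence $\beta$ is linear, $|G:H|=p$, and $\rho^*=\rho=(1_H)^G$. This permutation character takes only the values $0$ and $p$, so $H\triangleleft G$, and \eqref{eq:bad} applies to every $g\in H$. The converse holds because a character induced from a normal subgroup vanishes outside it.

Finally, given $p$, choose a prime $\ell\equiv1\pmod p$ with $\ell>p+1$. Let $\chi$ be a nonlinear irreducible character of the Frobenius group $C_\ell\rtimes C_p$. At a nonidentity element of $C_\ell$, its value is a sum of $p$ distinct $\ell$th roots of unity. A nontrivial rational relation among the $\ell$th roots of unity involves all of them, so this value is neither zero nor a root of unity. Hence $\lambda(\chi)=1-1/p$.
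\end{proof}

\begin{corollary}\label{cor:half}
Let $G$ be solvable and let $\chi\in\Irr(G)$. Then $\lambda(\chi)=1/2$ if and only if $G/Z(\chi)$ is dihedral of order $2m$, where $m>1$ is prime to $6$. In this case $\chi$ is monomial of degree $2$ and $G/\ker\chi$ is supersolvable.
\end{corollary}

\begin{proof}
Either condition implies that $\chi=\beta^G$ for a linear character $\beta$ of a subgroup $H$ of index $2$. For the first, use Theorem~\ref{thm:solvable}. For the second, note that $\chi$ is nonlinear and $G/\ker\chi$ has an abelian subgroup of index $2$.

Take $t\in G\setminus H$, and let $\nu=\beta^t\overline\beta$ have order $m$. Then $m>1$, $\chi_H=\beta(1+\nu)$, and $Z(\chi)=\ker\nu$. Since $\nu^t=\overline\nu$ and $\nu(t^2)=1$, the group $G/Z(\chi)$ is dihedral of order $2m$. Now $1+\nu(h)$ is zero or a root of unity exactly when $\nu(h)$ has order $2$ or $3$, which gives the equivalence. The last assertion holds because $Z(\chi)/\ker\chi$ is cyclic.
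\end{proof}

\section{Admissible fields}

For a cyclotomic integer $\alpha$, put $w(\alpha)=0$ if $\alpha=0$, put $w(\alpha)=1$ if $\alpha$ is a root of unity, and put $w(\alpha)=2$ otherwise. Since
\[
z(\chi)+\tfrac12u(\chi)=1-\tfrac12\av_Gw(\chi),
\]
Theorem~\ref{thm:lower} asserts that $\av_Gw(\chi)\leq6/5$.

Like Thompson, we compare with $M$. Call $\alpha$ \emph{exceptional} if $1<M(\alpha)<2$. All other $\alpha$ satisfy $w(\alpha)\leq M(\alpha)$. Cassels \cite[Lemma 3]{Cassels} proved that a cyclotomic integer with $M(\alpha)<2$ is a sum of at most two roots of unity. If the quotient of two roots of unity $\eta_1,\eta_2$ has order $n$, then
\begin{equation}\label{eq:two}
M(\eta_1+\eta_2)=2+\frac{2\mu(n)}{\varphi(n)}.
\end{equation}
In particular, $w(\alpha)=2$ implies $M(\alpha)\geq3/2$. We shall control the exceptional values by the orthogonality of Galois conjugate characters.

\begin{lemma}\label{lem:coset}
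Let $N\triangleleft G$, and let $\theta\in\Irr(G)$ with $\theta_N$ irreducible. Let $C$ be a coset of $N$, and let $c$ be a cyclotomic integer.
\begin{enumerate}
\item[(i)] If $\theta$ has no exceptional value on $G$, then $\av_Cw(c\theta)\leq w(c)$.
\item[(ii)] If $\theta$ has an exceptional value on $G$ and $\Q(\theta_N)$ is admissible, then $\av_Cw(c\theta)\leq\frac65M(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\theta'\in\Irr(G)$ also restricts irreducibly to $N$. Then $\av_C\theta\overline{\theta'}$ is the trace of an element of $C$ on the space of $N$-homomorphisms between the two modules. So it is $1$ if $\theta'=\theta$, and $0$ if $\theta'_N\neq\theta_N$. In particular $\av_CM(\theta)=1$. This gives (i) when $c$ is a root of unity, and (i) is trivial for other $c$.

We turn to (ii). Work in a cyclotomic field containing all the roots of unity that occur below. Let $\Gamma$ be the group of its automorphisms that fix its roots of unity of $\{2,3\}$-order. Let $\Gamma_0$ be the stabilizer of $\theta_N$ in $\Gamma$, and put $d=|\Gamma:\Gamma_0|$. Let $u$ and $b$ be the proportions of $C$ on which $w(\theta)=1$ and $w(\theta)=2$. We claim that, for every coset $C$,
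\begin{equation}\label{eq:claim}
u+2b\leq\frac65,\qquad u\leq\frac1d,\qquad\text{and $d\geq2$ if $\theta$ has an exceptional value on $C$.}
\end{equation}

This will suffice. By hypothesis, the last part gives $d\geq2$. The first part proves (ii) when $w(c)\leq1$. Since $u+\frac32b\leq1$ and $u\leq\frac12$, we have $u+b\leq\frac56$. So if $w(c)=2$, then
\[
\av_Cw(c\theta)\leq\frac53<\frac65\cdot\frac32\leq\frac65M(c).
\]

To prove \eqref{eq:claim}, call $\alpha$ \emph{small} if $0<M(\alpha)<2$. By Cassels' lemma, $\alpha/\overline\alpha$ is then a root of unity. If $\theta$ has no small value on $C$, then $u=0$ and $2b\leq1$, and we are done. Otherwise, multiply $\theta|_C$ by a root of unity to obtain a function $X$ on $C$ with a real small value $\alpha_0$.

By Gallagher's theorem \cite[Corollary 6.17]{Isaacs}, a Galois automorphism fixing $\theta_N$ multiplies $X$ by a constant root of unity. This constant is $\pm1$, because $\alpha_0$ and its conjugates are real. We draw two conclusions. First, $\alpha/\overline\alpha\in\Q(\theta_N)$ for every nonzero value $\alpha$ of $X$. By admissibility,
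\begin{equation}\label{eq:phase}
\alpha/\overline\alpha\text{ has $\{2,3\}$-order for every small value $\alpha$ of $X$.}
\end{equation}
Second, there is a linear character $\kappa$ of $\Gamma_0$ with $X^\sigma=\kappa(\sigma)X$ for $\sigma\in\Gamma_0$.

For $\omega\in\Irr(\Gamma)$, define
\[
\alpha_\omega=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\overline{\omega(\sigma)}\,\alpha^\sigma,\qquad X_\omega(g)=X(g)_\omega.
\]
The functions $X^\sigma$, for $\sigma$ in a transversal of $\Gamma_0$, are orthonormal on $C$. Let $D$ be the set of the $d$ characters of $\Gamma$ that extend $\kappa$. Then
\begin{equation}\label{eq:energy}
\av_C|X_\omega|^2=\frac1d\quad\text{for }\omega\in D,\qquad X_\omega=0\quad\text{for }\omega\notin D.
\end{equation}
By \eqref{eq:phase}, a value of $X$ that is a root of unity is fixed by $\Gamma$. Taking $\omega=1$ gives $u\leq1/d$.

Now let $\alpha=\eta_1+\eta_2$ be an exceptional value of $X$. Since $\eta_1\eta_2=\alpha/\overline\alpha$, by \eqref{eq:phase} we may write
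\[
\alpha=\xi_1\eta+\xi_2\eta^{-1},
\]
where $\xi_1,\xi_2$ have $\{2,3\}$-order and $\eta$ has order $m$ prime to $6$. Fix such an expression, and call $m$ the \emph{level} of $\alpha$. Let $k$ be the order of $\xi_1/\xi_2$. By \eqref{eq:two}, we have $\mu(km)=-1$, $k\in\{1,2,3,6\}$, and $m>1$.

Let $D_m$ be the set of primitive Dirichlet characters $\omega$ modulo $m$ with $\omega(-1)=-\mu(m)$, viewed as characters of $\Gamma$. For $\omega\in D_m$ we have $\omega(-1)=\mu(k)$, and the Gauss sum of $\omega$ has absolute value $\sqrt m$. Hence
\[
|\alpha_\omega|^2=|\xi_1+\mu(k)\xi_2|^2\frac m{\varphi(m)^2}
=\left(2+\frac2{\varphi(k)}\right)\frac m{\varphi(m)^2}.
\]
It follows that $D_m\subseteq D$ and that
\[
w(\alpha)-M(\alpha)=\frac2{\varphi(k)\varphi(m)}\leq\frac{\varphi(m)}{2m}|\alpha_\omega|^2.
\]
As $m$ is squarefree, there are $\prod_{\ell\mid m}(\ell-2)$ primitive characters modulo $m$, the product being over primes, and their values at $-1$ sum to $\mu(m)$. So $|D_m|=\frac12\bigl(\prod_{\ell\mid m}(\ell-2)-1\bigr)\geq1$. Let $\mathcal L$ be the set of levels that occur. Using \eqref{eq:energy} for one $\omega\in D_m$ at each level, we obtain
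\[
u+2b\leq1+\frac1d\sum_{m\in\mathcal L}\frac{\varphi(m)}{2m}.
\]

It remains to show that
\begin{equation}\label{eq:count}
\sum_{m\in\mathcal L}\frac{5\varphi(m)}{2m}\leq|D|.
\end{equation}
The sets $D_m$ are disjoint. A level $m\geq11$ contributes less than $5/2$ to the left side, and $|D_m|\geq4$. If $\alpha$ has level $5$ or $7$, then $k\in\{1,6\}$, so its component at the trivial character is $-(\xi_1+\xi_2)/\varphi(m)\neq0$. Then $\kappa=1$ and $D$ is a group. According as $\mathcal L\cap\{5,7\}$ is $\{5\}$, $\{7\}$, or $\{5,7\}$, these levels contribute $2$, $15/7$, or $29/7$, and the corresponding sets $D_m$ generate a subgroup of $D$ of order $2$, $3$, or $6$. This subgroup consists of even characters modulo $35$. Since $D_{35}$ consists of odd characters, the subgroup is disjoint from every $D_m$ with $m\geq11$.

This proves \eqref{eq:count}. The same count shows that $d\geq2$ if $\mathcal L\neq\emptyset$, so \eqref{eq:claim} holds.
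\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Under (a), apply Lemma~\ref{lem:coset} with $N=G$ and $c=1$.

Under (b), we prove $\av_Gw(\chi)\leq6/5$ by induction on $\chi(1)$. The linear case is clear. Condition (b) passes to subgroups, quotients, and central extensions. Suppose that $\chi=\beta^G$ with $\beta\in\Irr(H)$ and $H<G$. Since $w(\alpha+\alpha')\leq w(\alpha)+w(\alpha')$, we have $w\circ\chi\leq(w\circ\beta)^G$. Hence $\av_Gw(\chi)\leq\av_Hw(\beta)\leq6/5$. We may therefore assume that $\chi$ is primitive, faithful, and nonlinear.

Let $Z=Z(G)$, and let $K/Z$ be a chief factor of $G$. Put $N=K$ if $K/Z$ is abelian, and $N=K'$ otherwise. Then $\chi_N$ is a multiple of some $\vartheta\in\Irr(N)$, and $\vartheta(1)>1$ because $N$ is not central. There is a finite central extension $\widehat G$ of $G$ in which $N$ lifts isomorphically to a normal subgroup and $\vartheta$ extends to some $\theta\in\Irr(\widehat G)$; see \cite[Theorem 5.6]{Navarro}. By Gallagher's theorem, the inflation of $\chi$ is $\theta\psi$, where $\psi\in\Irr(\widehat G/N)$ and $\psi(1)<\chi(1)$.

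If $\theta$ has no exceptional value, apply Lemma~\ref{lem:coset}(i) to each coset $gN$, with $c=\psi(g)$. This gives $\av w(\chi)\leq\av w(\psi)\leq6/5$. That case includes the one where $K/Z$ is abelian, since Lemma~\ref{lem:algebra}, applied to the matrix algebra of $\theta$ with $L=Z$, then shows that $|\theta|^2$ is integer-valued.

So assume that $\theta$ has an exceptional value. Then $N$ is a central product of $G$-conjugate quasisimple groups $S_1,\ldots,S_n$, and $\vartheta(s_1\cdots s_n)=\prod_i\vartheta_i(s_i)$ with $\vartheta_i\in\Irr(S_i)$. As $\vartheta$ is $G$-invariant, the $\vartheta_i$ are $G$-conjugate. They therefore have the same field of values, which contains $\Q(\vartheta)$ and is admissible by (b). Lemma~\ref{lem:coset}(ii) now gives
\[
\av w(\chi)\leq\tfrac65\av M(\psi)=\tfrac65.\qedhere
\]
\end{proof}

We check the examples of (b) given in the introduction. By Dickson's list of subgroups and \cite{Atlas}, every nonabelian simple section of $\PSL_2(q)$ or $\PSL_3(4)$ is again of one of these two kinds. An irreducible character of $\SL_2(q)$ is real-valued or has a quadratic field of values. The remaining quasisimple groups are covers of $\PSL_2(9)$ and $\PSL_3(4)$. By \cite{Atlas}, their character values lie in fields generated by $\sqrt5$, $\sqrt{-7}$, and roots of unity of $\{2,3\}$-order. All these fields are admissible.

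\section{Extensions with solvable kernel}

To prove Theorem~\ref{thm:upper}, we multiply $\beta$ by monomial characters of larger groups. These will turn about half of the root of unity values of $\beta$ into values with $w=2$, while almost always preserving $w$ at the other elements.

In this section an \emph{extension} of $H$ is a finite group $E$ with a surjection $g\mapsto\overline g$ onto $H$ whose kernel is solvable. An extension of an extension is an extension. So is a fiber product of extensions, and it maps onto each factor. Random elements are always uniformly distributed.

We shall use wreath products $B\wr_\Delta E$, where $\Delta$ is a finite $E$-set, omitted when it is regular. A random element lying over a given $g\in E$ has one cycle product for each cycle of $g$ on $\Delta$, and these are independent random elements of $B$. When $B$ is the group $C_k$ of complex $k$th roots of unity, the wreath product has a natural monomial representation of degree $|\Delta|$. In it, an element has eigenvalue $1$ exactly when one of its cycle products is trivial.

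\begin{lemma}\label{lem:orders}
Let $Y\subseteq H$, and suppose that membership of $h$ in $Y$ depends only on the conjugacy class of $\langle h\rangle$. Then $Y$ has the following property.
\begin{enumerate}
\item[(O)] For every $\eps>0$ there are an extension $E$ of $H$ and a positive integer $e$ such that all but at most $\eps|E|$ elements $g\in E$ satisfy
\[
o(g)=e\ \text{ if }\overline g\in Y,\qquad o(g)\geq e/\eps\ \text{ if }\overline g\notin Y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subset $Y$ of a finite group $H$ \emph{detectable} if, for every $\eps>0$, there are an extension $E$ and a $\C E$-module $W$ such that, for all but at most $\eps|E|$ elements $g$, we have $C_W(g)\neq0$ if and only if $\overline g\in Y$. Fiber products and direct sums show that unions of detectable sets are detectable.

\emph{Step 1. If $H\setminus Y$ is detectable, then $Y$ has property {\rm(O)}.}
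Take $E$ and $W$ for $H\setminus Y$ and $\eps$. Replacing $W$ by a multiple of the sum of its Galois conjugates, we may assume that it comes from a $\mathbb ZE$-lattice $L$. Put $e=|E|$, choose a prime $\ell>\max(e,1/\eps)$, and let $V=L/\ell L$. Then $\dim C_V(g)=\dim C_W(g)$ for all $g\in E$.

For random $v\in V$, the element $(vg)^{o(g)}$ of $V\rtimes E$ is uniformly distributed in $C_V(g)$. So $vg$ has order $o(g)$ if $C_W(g)=0$, and otherwise it has order $\ell\,o(g)$ with probability at least $1-\eps$. For large $k$, a random element of $(C_e)^k$ has order $e$ with probability at least $1-\eps$. Thus, outside a proportion $3\eps$ of $(V\rtimes E)\times(C_e)^k$, the elements over $Y$ have order $e$ and the others have order $e\ell$. As $\eps$ is arbitrary, (O) holds.

\emph{Step 2. If $Y$ has property {\rm(O)}, then $Y$ is detectable.}
Take $E$ and $e$ for the parameter $\eps^2$, and put $k=\lceil\eps|E|/e\rceil$. In the monomial representation of $C_k\wr E$, a random element over $g$ has eigenvalue $1$ with probability
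\[
1-(1-1/k)^{|E|/o(g)}.
\]
This is at most $\eps$ if $o(g)\geq e/\eps^2$. If $o(g)=e$, it is at least $1-\exp(-1/(2\eps))$, because either $k=1$ or $k\leq2\eps|E|/e$. So $Y$ is detectable.

By Steps 1 and 2, the detectable subsets of any finite group form a Boolean algebra, and they all have property (O).

\emph{Step 3. If $c_\Delta(h)$ is the number of cycles of $h$ on a finite $H$-set $\Delta$, then $\{h:c_\Delta(h)>j\}$ is detectable for every integer $j\geq0$.}
Let $E$ be the fiber product of $k$ copies of $C_2\wr_\Delta H$. Let $Y_i\subseteq E$ consist of the elements with eigenvalue $1$ in the monomial representation of the $i$th copy. Each $Y_i$ is a detectable subset of $E$. Given $\overline g=h$, the events $g\in Y_i$ are independent, each of probability $1-2^{-c_\Delta(h)}$.

Choose $\gamma$ with $1-2^{-j}<\gamma<1-2^{-j-1}$. The set of elements lying in more than $\gamma k$ of the $Y_i$ is a Boolean combination of them, so it is detectable in $E$. By the law of large numbers, it differs from the preimage of $\{h:c_\Delta(h)>j\}$ in a proportion of $E$ that tends to $0$ as $k\to\infty$. This proves Step 3.

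Finally, suppose that $c_\Delta(h)=c_\Delta(h')$ for all $\Delta$. Then $(1_{\langle h\rangle})^H-(1_{\langle h'\rangle})^H$ is orthogonal to every permutation character, and hence to itself. So it is zero, and $\langle h\rangle$ is conjugate to $\langle h'\rangle$. The set $Y$ in the lemma is therefore a Boolean combination of the sets in Step 3, and so it has property (O).
\end{proof}

\begin{lemma}\label{lem:affine}
Let $0<t<1$. There are solvable transitive permutation groups in which the proportions of elements with exactly $0$, $1$, and $2$ fixed points are arbitrarily close to $t/2$, $1-t$, and $t/2$.
\end{lemma}

\begin{proof}
Let $P$ be large. The sum of the reciprocals of the primes diverges, so there is a product $n$ of primes greater than $P$ with $|\varphi(n)/n-t|\leq1/P$. Consider the solvable transitive group of all maps
\[
x\longmapsto ax^{2^j}+y\qquad(a\neq0,\ 0\leq j<n)
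\]
on the field of order $2^n$. Fix $j$, and put $d=\gcd(j,n)$. The additive map $x\mapsto ax^{2^j}+x$ has a kernel of order $2^d$ for a proportion $1/(2^d-1)$ of the elements $a$, and is bijective for the rest. So if $d=1$, half of the pairs $(a,y)$ give two fixed points and half give none. If $d>1$, then $d>P$, and all but a proportion at most $2^{-P}$ of the pairs give exactly one fixed point. The case $d=1$ has probability $\varphi(n)/n$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $\beta\in\Irr(H)$, $0<\delta<1$, and $\eps>0$. There are an extension $G$ of $H$ and $\chi\in\Irr(G)$ such that
\[
u(\chi)\geq(1-\delta)u(\beta)-\eps,\qquad
b(\chi)\geq b(\beta)+\tfrac12\delta(1-\delta)u(\beta)-\eps,
\]
and $\Q(\chi)\subseteq\Q(\beta)(\zeta)$ for a root of unity $\zeta$ of $2$-power order.
\end{lemma}

\begin{proof}
We may assume that $u(\beta)>0$. Let $Y$ be the set on which $\beta$ is a root of unity. By Galois conjugation, $Y$ satisfies the hypothesis of Lemma~\ref{lem:orders}. Take $E$ and $e$ from that lemma for a small parameter $\eta<u(\beta)$. Some element of $E$ has order $e$, so $c=|E|/e$ is a positive integer. Put $t=\delta/c$, and let $B$ be a group from Lemma~\ref{lem:affine}, acting on a set $F$.

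Let $G_1=B\wr E$ act on $\Omega=F^E$ in the product action. The number $f$ of fixed points of an element is the product of the numbers of fixed points of its cycle products. Since $(1-t)^{c'}\geq1-c't$ for integers $c'\geq0$, we can choose $B$ so that a random element over $g\in E$ satisfies
\begin{align*}
\Pr(f=1)&\geq1-\delta-\eta,\quad \Pr(f=2)\geq\tfrac12\delta(1-\delta)-\eta&&\text{if }o(g)=e,\\
\Pr(f=1)&\geq1-2\eta&&\text{if }o(g)\geq e/\eta.
\end{align*}
Here the bound for $f=2$ comes from the limiting value $\frac12ct(1-t)^{c-1}$.

Let $m\geq1/\eta$ be a power of $2$. Put $G=C_m\wr_\Omega G_1$, and let $\psi$ be the character of its natural monomial representation. The kernel $R$ of $G\to H$ is solvable, contains $(C_m)^\Omega$, and is transitive on $\Omega$. So $\psi_R$ is irreducible, and $\chi=\psi\beta$ is irreducible by Gallagher's theorem. Its values lie in the required field.

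Over an element of $G_1$ with $f=1$, the values of $\psi$ are roots of unity, so $w(\chi)=w(\beta)$ there. Over an element with $f=2$, the value of $\psi$ is a sum of two independent random $m$th roots of unity. Such a sum is never a root of unity, and it vanishes with probability $1/m$. So if $f=2$ and the image in $H$ lies in $Y$, then $w(\chi)=2$ with probability at least $1-\eta$. Averaging over $E$ gives both inequalities once $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:double} $k$ times in succession, with parameters $\delta$ and $\eta$. After $i$ steps, the proportion of root of unity values is at least $(1-\delta)^iu(\beta)-i\eta$. Hence the final character $\chi$ satisfies
\[
b(\chi)\geq b(\beta)+\tfrac12(1-\delta)\bigl(1-(1-\delta)^k\bigr)u(\beta)-k^2\eta.
\]
Choose $\delta$ small, then $k$ large, and then $\eta$ small. This gives $b(\chi)>b(\beta)+u(\beta)/2-\eps$, which is the first assertion.

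For the second, let $H$ be the covering group $4_1.\PSL_3(4)$, and let $\beta$ be a faithful irreducible character of degree $8$. Its field of values is $\Q(\sqrt{-1},\sqrt5)$. Up to fourth roots of unity, its values over the classes of $\PSL_3(4)$ are as follows \cite{Atlas}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
\text{element order}&1&2&3&4&5&7\\ \hline
\text{proportion}&1/20160&1/64&1/9&3/16&2/5&2/7\\
\beta&8&0&-1&0&(1\pm\sqrt5)/2&1
\end{array}
\]
Thus $z(\beta)=13/64$ and $u(\beta)=25/63$, so
\[
z(\beta)+\frac{u(\beta)}2=\frac{1619}{4032}.
\]
The characters $\chi$ constructed above take values in a field generated by $\sqrt5$ and a root of unity of $2$-power order, so (a) holds. The only nonabelian composition factor of $G$ is $\PSL_3(4)$, so (b) holds as well.
\end{proof}

A character of degree $2$ of $\SL_2(5)$ has $z=1/4$ and $u=1/3$. So Theorem~\ref{thm:upper} also gives $\lambda(\chi)<5/12+\eps$ for groups whose only nonabelian composition factor is $A_5$, and $5/12$ is already less than $511/1152$.

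\end{document}
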